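\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\Of}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\lf}{\mathfrak l}
\newcommand{\Xhat}{\widehat X}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{Counting Eisenstein Congruences by Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $N\geq 5$ and $p$ be primes. Consider the normalised cuspidal eigenforms $f$ of weight two on $\Gamma_0(N)$, with coefficients in $\Qbar_p$, for which
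\begin{equation}\label{congruence}
a_\ell(f)\equiv 1+\ell \pmod{\p}\qquad\text{for every prime }\ell\neq N.
\end{equation}
Here $\p$ is the maximal ideal in the ring of integers $\Of$ of the field $K_f$ that the coefficients of $f$ generate over $\Q_p$. How many such forms are there?

When $p$ exactly divides the numerator of $(N-1)/12$, the work of Mazur (\cite{Mazur}, II.9.7, II.18.10 and II.19.1) provides the following setting for this question.
\begin{itemize}
\item[(M1)] The forms satisfying (\ref{congruence}) make up a single $G_{\Q_p}$-orbit, and $K_f/\Q_p$ is totally ramified.
\item[(M2)] The ideal $\p$ is generated by the elements $a_\ell(f)-1-\ell$ with $\ell\nmid pN$.
\end{itemize}
By (M1), the number of forms equals the ramification degree of $K_f$, which is denoted by $e_p$. Our purpose is to give a short proof of the following theorem of Calegari and Emerton \cite{CE}.

\begin{theorem}\label{thm:two}
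Let $N\equiv 9\pmod{16}$, and let $2^m$ be the order of the $2$-part of the class group of $\Q(\sqrt{-N})$. Then $e_2=2^{m-1}-1$.
\end{theorem}

By a separate argument we also reprove their companion result for odd primes.

\begin{theorem}\label{thm:odd}
Let $p$ be odd, and assume that $p$ exactly divides the numerator of $(N-1)/12$.
\begin{itemize}
\item[(i)] For $p=3$, the class group of $\Q(\sqrt{-3},N^{1/3})$ has cyclic $3$-part precisely when $e_3=1$.
\item[(ii)] For $p\geq5$, if the class group of $\Q(N^{1/p})$ has cyclic $p$-part, then $e_p=1$.
\end{itemize}
\end{theorem}

The first criterion for $e_p=1$ is due to Merel \cite{Merel}, whose results include the equivalence of $e_2=1$ with $m=2$. The proofs in \cite{CE} identify the Eisenstein Hecke algebra with a deformation ring, by means of finite flat group schemes and the Wiles--Lenstra criterion, and then classify deformations using discriminant bounds and ray class fields. Other proofs of Theorem~\ref{thm:odd}(ii) have since been found by Lecouturier \cite{Lec1} and by Wake and Wang-Erickson \cite{WWE}, and the number of forms is studied further in \cite{Lec2,LMP}. For $p=2$, lower bounds for the multiplicities of reducible and dihedral eigensystems are the subject of \cite{KM,Taylor}. We know of no earlier proof of Theorem~\ref{thm:two} that avoids deformation theory.

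\medskip

Our proof of Theorem~\ref{thm:two} uses no Galois representations attached to modular forms. Instead of counting the forms $f$, we count them with the signs $a_N(f)=\pm1$.

\begin{theorem}\label{thm:trace}
Let $N\equiv1\pmod 4$ be prime, and let $2^m$ be the order of the $2$-part of the class group of $\Q(\sqrt{-N})$. Then
$$1+\sum_f a_N(f)=2^{m-1},$$
where $f$ runs over the normalised cuspidal eigenforms satisfying {\rm(\ref{congruence})} for $p=2$.
\end{theorem}

Theorem~\ref{thm:two} is an immediate consequence: conjugate forms have the same sign, and this sign must be $+1$ because the right-hand side is positive.

The idea behind Theorem~\ref{thm:trace} is as follows. The operator $T_N$ acts on the supersingular $j$-invariants in characteristic $N$ as the Frobenius involution. Its trace is therefore its number of fixed points, which is classically known to be half the class number of $\Q(\sqrt{-N})$. Since the involution has order two, this fixed point formula can be localised at a maximal ideal of residue characteristic two. On the fixed points, the Hecke operators act modulo $2$ through the class group. Localising at the Eisenstein ideal then just replaces the class number by its $2$-part.

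The passage to fixed points is an elementary case of Smith theory, whose compatibility with Hecke operators was developed by Treumann and Venkatesh \cite{TV}. Martin \cite{Martin} has used the same involution, on quaternionic ideal classes, to produce congruences modulo $2$. The supersingular module is applied to Mazur's Hecke algebra in \cite{Emerton,Lec2}, and the isogenies between supersingular curves over the prime field are described in \cite{DG}.

For odd $p$ we construct the same unramified extensions as \cite{CE}, but we read them off from the representation attached to $f$, by the method of Ribet \cite{Ribet}. Lang and Wake \cite{LW} construct an unramified character of $\Q(N^{1/p})$ in this way when $N\equiv-1\pmod p$, and cup products enter the subject in \cite{WWE}. The converse implication for $p=3$, for which \cite{CE} needs a modularity theorem, comes here from one application of the reciprocity law.

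Section~\ref{sec:lemmas} contains two lemmas of linear algebra, and Section~\ref{sec:two} proves Theorems~\ref{thm:trace} and~\ref{thm:two}. Section~\ref{sec:odd}, which is independent of these, proves Theorem~\ref{thm:odd}. Section~\ref{sec:examples} gives examples.

Finally, we record what is assumed about Eisenstein ideals. Theorem~\ref{thm:trace} uses nothing from \cite{Mazur}. Theorem~\ref{thm:two} uses only (M1), which is needed to define $e_2$ in the first place, and Theorem~\ref{thm:odd} uses (M1) and (M2). No result of \cite{CE} is used, and we do not reprove the isomorphism $R\cong\mathbf T$ of that paper.

\section{Some calculations modulo two}\label{sec:lemmas}

In this section and the next, $N\equiv1\pmod4$. We write $K=\Q(\sqrt{-N})$, so that $\Of_K=\Z[\sqrt{-N}]$, and we let $\Cl$ be the class group of $K$. Let $\HH$ be the polynomial ring over $\Z_2$ in variables $T_\ell$, one for each prime $\ell\neq N$. Let $\m$ be the maximal ideal generated by $2$ and the elements $T_\ell-1-\ell$.

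If $M$ is an $\HH$-module that is finitely generated over $\Z_2$, then $\HH$ acts through a finite $\Z_2$-algebra, which is a product of local rings. The localisation $M_\m$ is thus a direct summand of $M$, and $M\mapsto M_\m$ is exact. For a torsion-free module $M$ with an involution $w$, we put $M^{\pm}=\ker(w\mp1)$.

\begin{lemma}\label{lem:smith}
Let $w$ be an involution of a finite set $S$, and suppose that $\HH$ acts on $X=\Z_2[S]$, commuting with $w$. Then the $\HH$-module $\Xhat=X^+/(1+w)X$ is an $\F_2$-vector space with basis the fixed points of $w$, and
$$\Trace(w\mid X_\m)=\dim_{\F_2}\Xhat_\m.$$
\end{lemma}

\begin{proof}
Looking at one orbit of $w$ at a time, we obtain the description of $\Xhat$, and also the equality $X^-=(1-w)X$. Put $M=X_\m$. By exactness, $\Xhat_\m=M^+/(1+w)M$ and $M^-=(1-w)M$. The maps $1+w$ and $1-w$ induce isomorphisms
$$(1+w)M/2M^+\ \cong\ M/(M^+\oplus M^-)\ \cong\ (1-w)M/2M^-=M^-/2M^-.$$
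Hence $M^+/(1+w)M$ has dimension $\rank M^+-\rank M^-$, which is the trace of $w$ on $M$.
\end{proof}

\begin{lemma}\label{lem:class}
Let $\Cl$ act simply transitively on a set $Y$. Let $T_\ell$ act on $V=\F_2[Y]$ as $\sum[\lf]$, the sum being over the ideals $\lf\subset\Of_K$ of norm $\ell$. Then $\dim_{\F_2}V_\m=2^m$.
\end{lemma}

\begin{proof}
The composition factors of the regular representation $V\otimes\Fbar_2$ are the characters $\psi:\Cl\to\Fbar_2^\times$, each with multiplicity $2^m$. On such a factor, $T_\ell$ acts as $\sum\psi(\lf)$. It suffices to show that $\m$ kills this factor if and only if $\psi=1$.

There is one ideal of norm $2$, and there are zero or two ideals of norm $\ell$ for each odd prime $\ell\neq N$. So $T_\ell$ acts as $1+\ell$ when $\psi=1$. If $\psi\neq1$, choose an odd split prime $\ell=\lf\bar\lf$ with $\psi(\lf)\neq1$; this is possible because every ideal class contains infinitely many primes of degree one. Then $T_\ell-1-\ell$ acts as $\psi(\lf)+\psi(\lf)^{-1}=(\psi(\lf)+1)^2/\psi(\lf)$, which is non-zero.
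\end{proof}

\section{Counting fixed points: $p=2$}\label{sec:two}

Let $S\subset\F_{N^2}$ be the set of supersingular $j$-invariants in characteristic $N$, and let $w$ be the involution $j\mapsto j^N$ of $S$. We make $X=\Z_2[S]$ into an $\HH$-module by the rule $T_\ell[E]=\sum_C[E/C]$, where $C$ runs over the subgroups of $E$ of order $\ell$. This action commutes with $w$. Let $Y$ be the set of $\F_N$-isomorphism classes of supersingular elliptic curves over $\F_N$. We need two classical facts.

\begin{itemize}
\item[(A)] (Eichler; see \cite{Gross}, \S\S2 and 5, or \cite{Emerton}, \S3.) There is an isomorphism between $X\otimes\Qbar_2$ and the space of all modular forms of weight two on $\Gamma_0(N)$ over $\Qbar_2$, under which $T_\ell$ corresponds to $T_\ell$ and $w$ corresponds to $T_N$.

\item[(B)] (Deuring, Waterhouse; see \cite{Waterhouse}, Thm.~4.5, and \cite{Schoof}, Thm.~4.5.) Each $E\in Y$ has ring of $\F_N$-endomorphisms $\Of_K$, with $\sqrt{-N}$ acting as Frobenius. The rule $\mathfrak a\cdot E=E/E[\mathfrak a]$ defines a simply transitive action of $\Cl$ on $Y$.
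\end{itemize}

By (B), we may regard $V=\F_2[Y]$ as an $\HH$-module as in Lemma~\ref{lem:class}.

\begin{prop}\label{prop:sequence}
There is an exact sequence of $\HH$-modules
$$0\longrightarrow\Xhat\longrightarrow V\longrightarrow\Xhat\longrightarrow0.$$
\end{prop}

\begin{proof}
The $j$-invariant maps $Y$ onto $S\cap\F_N$, and so gives a surjection $j:V\to\Xhat$. We first check that it is $\HH$-linear. Let $E\in Y$. Frobenius permutes the subgroups $C\subset E$ of order $\ell$, and it does so as an involution, since its square is $-N$. An orbit of size two contributes $(1+w)[E/C]$ to $T_\ell[E]$, and this vanishes in $\Xhat$. The fixed subgroups are the $\Of_K$-submodules of order $\ell$, namely the groups $E[\lf]$ with $\lf$ of norm $\ell$. Thus $T_\ell[E]=\sum[\lf\cdot E]$ in $\Xhat$, as required.

Let $\iota$ be the involution of $Y$ given by quadratic twisting. We have just seen that $T_\ell$ acts on $V$ by summing over the quotients by $\F_N$-rational subgroups of order $\ell$. Twisting preserves such subgroups and is compatible with taking quotients, so $\iota$ commutes with $\HH$.

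Each fibre of $Y\to S\cap\F_N$ consists of two elements, which $\iota$ interchanges. Indeed, the curves over $\F_N$ with a given invariant $j\neq0,1728$ are classified by $\F_N^\times$ modulo squares (\cite{Silverman}, X.5.4). The invariant $1728$ is not supersingular, as $N\equiv1\pmod4$. The invariant $0$ is supersingular only if $N\equiv2\pmod3$. In that case the curves $y^2=x^3+b$ are classified by $b$ modulo sixth powers, which is to say modulo squares, and twisting multiplies $b$ by a non-square.

It follows that the kernel of $j$, the kernel of $1+\iota$ and the image of $1+\iota$ all coincide. Hence $\ker j=(1+\iota)V\cong V/\ker j\cong\Xhat$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Lemma~\ref{lem:smith}, Proposition~\ref{prop:sequence} and Lemma~\ref{lem:class} give, in turn,
$$\Trace(w\mid X_\m)=\dim\Xhat_\m=\tfrac12\dim V_\m=2^{m-1}.$$
The space of modular forms in (A) has a basis consisting of the Eisenstein series, on which $T_\ell=1+\ell$ and $T_N=1$, and the normalised cuspidal eigenforms. The summand corresponding to $X_\m$ is spanned by those members of this basis that satisfy (\ref{congruence}). So the trace above equals $1+\sum_fa_N(f)$.
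\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By (M1), the sum in Theorem~\ref{thm:trace} runs over the $e_2$ conjugates of one form $f$. As $f$ is a newform of prime level, $a_N(f)=\pm1$, and all its conjugates have the same sign. Therefore
$$1+e_2\,a_N(f)=2^{m-1}.$$
If $a_N(f)$ were $-1$, the left-hand side would be at most zero. Hence $a_N(f)=1$ and $e_2=2^{m-1}-1$.
\end{proof}

We remark that for any prime $N\equiv1\pmod8$, all the signs in Theorem~\ref{thm:trace} are $+1$, by \cite{Mazur}, II.17.10. Granting this, the theorem also recovers the value $2^{m-1}-1$ found in \cite{CE} for the rank of the cuspidal $2$-Eisenstein Hecke algebra when $N\equiv1\pmod{16}$.

\section{Explicit Galois representations: $p$ odd}\label{sec:odd}

We now place ourselves in the setting of Theorem~\ref{thm:odd}. Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $pN\infty$, and write $G_F$ for the subgroup fixing a subfield $F$. Let $\chi$ be the $p$-adic cyclotomic character and $\omega$ its reduction. Fix inertia and decomposition groups $I_p\subset D_p$ and $I_N$ in $G$, and choose
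\begin{itemize}
\item $\gamma\in I_N$ lifting a generator of the maximal pro-$p$ quotient $\Z_p(1)$ of inertia;
\item $\delta\in I_p$ for which $t=\chi(\delta)$ is a primitive $(p-1)$st root of unity.
\end{itemize}
Put $\gamma'=\delta\gamma\delta^{-1}$. All cocycles are continuous.

\begin{lemma}\label{lem:herbrand}
A cocycle $G\to\F_p(\omega^{-1})$ that vanishes on $I_p$ and at $\gamma$ is zero.
\end{lemma}

\begin{proof}
The cocycle vanishes on $I_N$, so its restriction to $\ker\omega$ is an everywhere unramified homomorphism. This homomorphism factors through the $\omega^{-1}$-eigenspace of the $p$-part of the class group of $\Q(\zeta_p)$. That eigenspace is trivial: for $p\geq5$ by Herbrand's theorem (\cite{Washington}, Thm.~6.17), as $B_2=1/6$, and for $p=3$ because the class number is one. Finally, $G=(\ker\omega)I_p$.
\end{proof}

Let $\rho:G\to\GL_2(K_f)$ be the representation attached to $f$. We use the following standard properties (\cite{DDT}, Thm.~3.1). It is irreducible, its determinant is $\chi$, and $\Trace\rho(\Frob_\ell)=a_\ell(f)$ for $\ell\nmid pN$. The group $I_N$ acts unipotently, so $\rho(I_N)$ is topologically generated by $\rho(\gamma)$. Since $a_p(f)$ is a unit, $D_p$ preserves a line, with $I_p$ acting by $\chi$ on the line and trivially on the quotient. The reduction of any stable lattice is finite at $p$.

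We also recall that if an extension of $\Z/p$ by $\mu_p$ is finite at $p$, then its Kummer class has $p$-adic valuation divisible by $p$ (\cite{Edixhoven}, Prop.~8.2).

\begin{lemma}\label{lem:basis}
For a suitable basis, and a suitable uniformiser $\pi$ of $\Of$, we have
$$\rho=\begin{pmatrix}a&b\\ \pi^2c&d\end{pmatrix},\qquad
\rho(\delta)=\begin{pmatrix}t&0\\0&1\end{pmatrix},\qquad
\rho(\gamma)=\begin{pmatrix}1-\pi&-1\\ \pi^2&1+\pi\end{pmatrix},$$
where the functions $a,b,c,d:G\to\Of$ have the following properties.
\begin{itemize}
\item[(i)] Modulo $\pi$ we have $a\equiv\omega$ and $d\equiv1$. On $I_p$ we have $c=0$ and $d=1$.
\item[(ii)] The set of $g$ with $b(g)\equiv0\pmod\pi$ is $G_F$, where $F=\Q(N^{1/p})$ for some choice of the root.
\end{itemize}
\end{lemma}

\begin{proof}
Take an eigenbasis for $\rho(\delta)$ whose first vector spans the $D_p$-stable line, and write $\rho=\left(\begin{smallmatrix}a&b\\c'&d\end{smallmatrix}\right)$. Then $c'=0$ and $d=1$ on $I_p$. By \v Cebotarev's theorem, $\Trace\rho\equiv\chi+1\pmod\p$. Evaluating this at $g$ and at $\delta g$, we find that $a$ and $d$ are integral, with $a\equiv\omega$ and $d\equiv1\pmod\p$.

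The values of $b$ and of $c'$ generate fractional ideals $B$ and $C$, which are non-zero because $\rho$ is irreducible. The identity $d(gh)=c'(g)b(h)+d(g)d(h)$ gives $BC\subset\p$. Rescale the basis so that $B=\Of$; then $C\subset\p$.

Now $b\bmod\p$ is a non-zero cocycle with values in $\F_p(\omega)$. It vanishes at $\delta$, so it is not a coboundary. By Kummer theory, $H^1(G,\mu_p)$ is generated by the classes of $p$ and $N$, and finiteness at $p$ shows that our class is a multiple of that of $N$. This proves (ii), and shows that $b(\gamma)$ is a unit. Rescale again so that $b(\gamma)=-1$. As $\rho(\gamma)$ is unipotent, it has the stated form with $\pi=d(\gamma)-1\in\p$.

If $c_0$ generates $C$, then $c'/(c_0a)\bmod\p$ is a non-zero cocycle with values in $\F_p(\omega^{-1})$ that vanishes on $I_p$. By Lemma~\ref{lem:herbrand} it does not vanish at $\gamma$. Thus $C=\pi^2\Of$, and we may write $c'=\pi^2c$.

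It follows that $a$ and $d$ are characters modulo $\pi^2$, with product $\chi$. Modulo $\pi$, the character $d$ is trivial on $I_p$ and on $I_N$, and hence trivial. So $\Trace\rho\equiv\chi+1\pmod\pi$, and (M2) shows that $\pi$ is a uniformiser.
\end{proof}

\subsection{$p=3$}

Here $N\equiv1\pmod9$ and $N\not\equiv1\pmod{27}$. Put $k=\Q(\sqrt{-3})$ and $L=k(N^{1/3})$. Since $N$ is a cube in $\Q_3$, the extension $L/k$ is ramified only at the two primes above $N$. Write $d^2\equiv1+\pi\lambda\pmod{\pi^2}$. Then $\lambda:G\to\F_3$ is a homomorphism, with $\lambda(I_3)=0$ and $\lambda(\gamma)=-1$.

Given a finite ring $A$, call a character $\theta:G\to A^\times$ \emph{admissible} if there is a cocycle $z:G\to A(\theta)$ with $z(I_3)=0$ and $z(\gamma)=1$. The identity $c(gh)=c(g)a(h)+d(g)c(h)$ shows that $c/a$ is a cocycle modulo $\pi^2$ for the character $d/a\equiv\chi^{-1}d^2$. Its value at $\gamma$ is a unit. Hence
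\begin{equation}\label{eq:admissible}
\chi^{-1}(1+\pi\lambda):G\to(\Of/\pi^2)^\times\ \text{ is admissible.}
\end{equation}
We compare this with two other characters. Let $\F_3[\epsilon]$ be the ring of dual numbers.

\begin{lemma}\label{lem:heisenberg}
The character $\omega(1+\epsilon\lambda):G\to\F_3[\epsilon]^\times$ is admissible if and only if the $3$-part of the class group of $L$ is not cyclic.
\end{lemma}

\begin{proof}
A cocycle $z$ for $\theta$ is the same thing as an affine action $r(g):v\mapsto\theta(g)v+z(g)$ of $G$ on $\F_3[\epsilon]$. The affine maps with linear part in $1+\epsilon\F_3$ form a non-abelian group $\Gamma$ of order $27$ and exponent $3$. It is generated by
$$\sigma:v\mapsto(1-\epsilon)v+1\qquad\text{and}\qquad\sigma':v\mapsto(1-\epsilon)v-1,$$
which are interchanged under conjugation by $-1$.

Suppose that the character is admissible. Then $r(\gamma)=\sigma$ and $r(\delta)=-1$, so $r(G_k)=\Gamma$. The corresponding extension $M/k$ is unramified at $3$. The cocycle $z\bmod\epsilon$ is a non-trivial Kummer class, and it cuts out a cubic extension of $k$ unramified at $3$; this must be $L$. The inertia groups above $N$ in $M$ have order three, as they do in $L$. So $M/L$ is unramified, and its Galois group has order nine and exponent three.

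Conversely, suppose that the $3$-part of the class group is not cyclic. Let $H$ be the $3$-Hilbert class field of $L$, and let $P=\Gal(H/k)$, a $3$-group of order at least $27$. Up to conjugacy, the non-trivial inertia groups in $P$ are generated by the images of $\gamma$ and $\gamma'$, which have order three. As $k$ has class number one, these images generate $P^{\mathrm{ab}}$, and hence $P$. In particular $P^{\mathrm{ab}}$ has order at most nine, so $P$ is not abelian, and neither is $P/[P,[P,P]]$.

A group generated by two elements of order three with central commutator is a quotient of $\Gamma$. We therefore obtain a surjection $P\to\Gamma$ taking $\gamma,\gamma'$ to $\sigma,\sigma'$. The image of $I_3$ in $\Gal(H/\Q)$ has order two and is generated by $\delta$. So $\Gal(H/\Q)=P\rtimes\langle\delta\rangle$, and our surjection extends to an affine action $r$ of $G$ with $r(\delta)=-1$. The linear part of $r$ agrees with $\omega(1+\epsilon\lambda)$ on $I_3$ and on $I_N$, and hence on $G$. The translation part is the required cocycle.
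\end{proof}

The next lemma plays the role of the bound $(N^2-1)/24$ in \cite{CE}.

\begin{lemma}\label{lem:reciprocity}
The character $\chi^{-1}:G\to(\Z/9)^\times$ is not admissible.
\end{lemma}

\begin{proof}
Suppose that $z$ is a cocycle as in the definition. It vanishes on $D_3$, since it vanishes on $I_3$ and the module has no non-zero $I_3$-invariants. The function $\xi=(\chi^2-1)/3$ is a cocycle with values in $(\Z/9)(\chi^2)$, so we may form $z\cup\xi\in H^2(G,\mu_9)$. The local invariants of this class vanish away from $N$, and so, by the reciprocity law, at $N$ also.

At $N$ both modules are trivial, and $\xi$ is an unramified homomorphism. The invariant at $N$ is thus a unit multiple of $z(\gamma)\,\xi(\Frob_N)=(N^2-1)/3\in\Z/9$. This is non-zero, because $27\nmid N-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}(i)]
If $e_3\geq2$, then $\Of/\pi^2=\F_3[\epsilon]$ with $\epsilon=\pi$, and $\chi^{-1}$ reduces to $\omega$. By (\ref{eq:admissible}) and Lemma~\ref{lem:heisenberg}, the $3$-part of the class group is not cyclic.

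Suppose that $e_3=1$, so that $\Of/\pi^2=\Z/9$, and that the $3$-part is nevertheless not cyclic. Let $z$ be the cocycle given by (\ref{eq:admissible}), and let $z_0+\epsilon u$ be the one given by Lemma~\ref{lem:heisenberg}. Lemma~\ref{lem:herbrand} shows that $z\equiv z_0\pmod3$. The two cocycle relations give
\begin{align*}
z(gh)&=z(g)+\chi^{-1}(g)z(h)+\pi\,\omega(g)\lambda(g)z_0(h),\\
u(gh)&=u(g)+\omega(g)u(h)+\omega(g)\lambda(g)z_0(h).
\end{align*}
So $z-\pi u$ is a cocycle for $\chi^{-1}$ modulo $9$. It vanishes on $I_3$ and takes the value $1$ at $\gamma$, contradicting Lemma~\ref{lem:reciprocity}.
\end{proof}

\subsection{$p\geq5$}

\begin{proof}[Proof of Theorem~\ref{thm:odd}(ii)]
Assume that $e_p\geq2$, so that $\pi^2\mid p$. The group $U=(1+\pi\Of)/(1+\pi^3\Of)$ is then isomorphic to $(\Z/p)^2$. We show that it is a quotient of the class group of $F=\Q(N^{1/p})$. By Lemma~\ref{lem:basis},
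\begin{equation}\label{eq:d}
d(gh)\equiv d(g)d(h)\pmod{\pi^3}\qquad\text{for }g\in G,\ h\in G_F.
\end{equation}
In particular, $d$ defines a homomorphism $\psi:G_F\to U$.

Both $N$ and $p$ are totally ramified in $F$, the latter because $p^2\nmid N-1$. To see that $\psi$ is unramified, it therefore suffices to consider $I_p\cap G_F$ and $I_N\cap G_F$. On the first group $d=1$. On the second, $\rho$ takes values $\rho(\gamma)^n$ with $n\in p\Z_p$, and so $d=1+n\pi\equiv1\pmod{\pi^3}$.

It remains to show that $\psi$ is surjective. The character $d\bmod\pi^2$ of $G$ has order $p$. It stays non-trivial on $G_F$, since $F/\Q$ is not Galois. Next, the matrices $\rho(\gamma)$ and $\rho(\gamma')$ commute modulo $\pi$, so $h=(\gamma'\gamma)^{-1}\gamma\gamma'$ lies in $G_F$. Multiplying out, we find that
$$d(\gamma\gamma')=(1+\pi)^2-t\pi^2,\qquad d(\gamma'\gamma)=(1+\pi)^2-t^{-1}\pi^2.$$
Now (\ref{eq:d}), with $g=\gamma'\gamma$, gives $\psi(h)=1+(t^{-1}-t)\pi^2$. As $p\geq5$, the element $t^{-1}-t$ is a unit. Hence $\psi$ is surjective, and the $p$-part of the class group of $F$ is not cyclic.
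\end{proof}

\section{Examples}\label{sec:examples}

For $N=41$ there are four supersingular invariants, and $K$ has class number $8$. All four invariants are therefore fixed by $w$, the whole of $X$ is Eisenstein, and $e_2=3$.

For $N=73$ there are six supersingular invariants, but the class number is $4$. Only two invariants survive in $\Xhat$, and $e_2=1$.

The level $N=89$ shows the effect of localising. The class number is $12$, so $\Xhat$ has dimension six. The two characters of $\Cl$ of order three account for four of these dimensions. This leaves $\dim\Xhat_\m=2$, and again $e_2=1$.

\begin{thebibliography}{99}

\bibitem{CE} F.~Calegari, M.~Emerton, \emph{On the ramification of Hecke algebras at Eisenstein primes}, Invent. Math. 160 (2005), 97--144.

\bibitem{DDT} H.~Darmon, F.~Diamond, R.~Taylor, \emph{Fermat's last theorem}, in Current Developments in Mathematics 1995, International Press.

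\bibitem{DG} C.~Delfs, S.~Galbraith, \emph{Computing isogenies between supersingular elliptic curves over $\F_p$}, Des. Codes Cryptogr. 78 (2016), 425--440.

\bibitem{Edixhoven} B.~Edixhoven, \emph{The weight in Serre's conjectures on modular forms}, Invent. Math. 109 (1992), 563--594.

\bibitem{Emerton} M.~Emerton, \emph{Supersingular elliptic curves, theta series and weight two modular forms}, J. Amer. Math. Soc. 15 (2002), 671--714.

\bibitem{Gross} B.~Gross, \emph{Heights and the special values of $L$-series}, CMS Conf. Proc. 7 (1987), 115--187.

\bibitem{KM} K.~Kedlaya, A.~Medvedovsky, \emph{Mod-$2$ dihedral Galois representations of prime conductor}, arXiv:1806.04653.

\bibitem{LMP} J.~Lang, K.~M\"uller, B.~Palvannan, \emph{A new perspective on the rank of Mazur's Eisenstein Hecke algebra}, arXiv:2605.04195.

\bibitem{LW} J.~Lang, P.~Wake, \emph{A modular construction of unramified $p$-extensions of $\Q(N^{1/p})$}, arXiv:2109.04308.

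\bibitem{Lec1} E.~Lecouturier, \emph{On the Galois structure of the class group of certain Kummer extensions}, J. London Math. Soc. 98 (2018), 35--58.

\bibitem{Lec2} E.~Lecouturier, \emph{Higher Eisenstein elements, higher Eichler formulas and rank of Hecke algebras}, Invent. Math. 223 (2021), 485--595.

\bibitem{Martin} K.~Martin, \emph{Congruences for modular forms mod $2$ and quaternionic $S$-ideal classes}, arXiv:1701.07864.

\bibitem{Mazur} B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977), 33--186.

\bibitem{Merel} L.~Merel, \emph{L'accouplement de Weil entre le sous-groupe de Shimura et le sous-groupe cuspidal de $J_0(p)$}, J. Reine Angew. Math. 477 (1996), 71--115.

\bibitem{Ribet} K.~Ribet, \emph{A modular construction of unramified $p$-extensions of $\Q(\mu_p)$}, Invent. Math. 34 (1976), 151--162.

\bibitem{Schoof} R.~Schoof, \emph{Nonsingular plane cubic curves over finite fields}, J. Combin. Theory Ser. A 46 (1987), 183--211.

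\bibitem{Silverman} J.~Silverman, \emph{The Arithmetic of Elliptic Curves}, Graduate Texts in Mathematics 106, Springer.

\bibitem{Taylor} N.~Taylor, \emph{On seven conjectures of Kedlaya and Medvedovsky}, arXiv:2001.01814.

\bibitem{TV} D.~Treumann, A.~Venkatesh, \emph{Functoriality, Smith theory, and the Brauer homomorphism}, Ann. of Math. 183 (2016), 177--228.

\bibitem{WWE} P.~Wake, C.~Wang-Erickson, \emph{The rank of Mazur's Eisenstein ideal}, Duke Math. J. 169 (2020), 31--115.

\bibitem{Washington} L.~Washington, \emph{Introduction to Cyclotomic Fields}, Graduate Texts in Mathematics 83, Springer.

\bibitem{Waterhouse} W.~Waterhouse, \emph{Abelian varieties over finite fields}, Ann. Sci. \'Ecole Norm. Sup. (4) 2 (1969), 521--560.

\end{thebibliography}

\end{document}
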